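\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bF}{{\bar F}}
\newcommand{\bY}{{\bar Y}}
\newcommand{\bmu}{{\bar\mu}}
\newcommand{\bphi}{{\bar\varphi}}
\newcommand{\tW}{{\widetilde W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Wasserstein rates for flows]{A short proof of Wasserstein convergence rates in the invariance principle for nonuniformly hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37A50, 37D25, 60F17}

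\keywords{Nonuniformly hyperbolic flow, invariance principle, Wasserstein distance, inducing, Skorokhod embedding}

\begin{abstract}
Melbourne and Wang proved that, for nonuniformly expanding semiflows and nonuniformly hyperbolic flows of order $p>2$, the invariance principle holds with error $O(n^{-\min\{1/4,\,1/2-1/p\}}(\log n)^{1/2})$ in the Wasserstein distance of order $p/2$. We give a short proof of their theorem that works entirely with the induced Gibbs-Markov map. The classical martingale-coboundary decomposition, applied to the roof function, gives an explicit coupling between the invariant measures of the flow and of the induced map. A single elementary bound on Brownian increments then controls both the Skorokhod times and the return times.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For many chaotic flows, the ergodic integrals of a H\"older observable converge after diffusive rescaling to a Brownian motion. This weak invariance principle (WIP) is classical for Axiom~A flows~\cite{DP84}, and it extends to flows modelled by Young towers~\cite{Y98,Y99} with return time in $L^p$, $p>2$; see~\cite{MN05,MT04}.

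The speed of convergence was studied first for maps. Antoniou and Melbourne~\cite{AM19} treated the Prokhorov distance and Liu and Wang~\cite{LW24} the Wasserstein distances. Both papers combine the martingale approximations of~\cite{KKM18} with Skorokhod embedding; different methods appear in~\cite{DMR24,F25}. Paviato~\cite{P24} developed the martingale approximations in continuous time and obtained rates for flows. Building on this, Melbourne and Wang~\cite{MW25} proved the rate $n^{-\frac12+\frac1p}(\log n)^{\frac12}$ for $2<p<4$, and $n^{-\frac14}(\log n)^{\frac12}$ for $p\ge4$, in the Wasserstein distance of order $\frac p2$. More recently, Li and Wu~\cite{LiWu26} obtained an almost sure approximation with error $o(t^{1/p})$ for suspensions over towers. This passes the exponent $\frac14$, but rests on a much longer construction of Koml\'os-Major-Tusn\'ady type.

The proof in~\cite{MW25} works with the time-one map of the flow. It relies on two martingale-coboundary decompositions for that map~\cite[Section~4]{P24}, on moment bounds for L\'evy's modulus of continuity~\cite[Appendix~A]{MW25}, and, for hyperbolic flows, on a two-stage construction of a quotient semiflow~\cite[Section~6]{P24}.

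In this paper we prove the same theorem, in both of its forms~\cite[Theorems~2.4 and~5.3]{MW25}, without these ingredients. We use only the induced Gibbs-Markov map, for which the decomposition takes a few lines and the coboundary is bounded. Inducing is an old method~\cite{DP84,MT04,R73}, and it raises two difficulties.

The first is that the flow and the induced map have different invariant measures. Korepanov~\cite{K18} couples such measures for nonuniformly expanding maps by an iterative regeneration scheme; see also~\cite{Z09}. We observe that an explicit coupling can be read off from the martingale-coboundary decomposition of the roof function (Proposition~\ref{prop:start}). Changing a roof function by a coboundary is standard, but we have not found this use of it elsewhere.

The second is that the returns occur at random times. Their fluctuations, however, obey the same bound as those of the Skorokhod times, so they cost nothing in the rate. Both are handled by Proposition~\ref{prop:BM}, a direct consequence of Doob's estimate~\cite{D49} for the probability that Brownian motion crosses a line. (For related moment bounds with a deterministic mesh, see~\cite{FN10}.)

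The remaining ideas are known. We use Gordin's decomposition~\cite{G69} for the weighted Lipschitz observables of~\cite{MN05}, and we apply it again to control the variance, as in~\cite{KKM18}. The time reversal and the embedding follow~\cite{AM19,LW24,MW25}. Stable leaves are removed by the argument of Sinai and Bowen~\cite{B75,S72}; compare~\cite[Lemma~3.2]{MN05}. We quote without proof only the spectral gap for Gibbs-Markov maps, the inequalities of Doob and Burkholder, and the Skorokhod embedding theorem.

Section~\ref{sec:main} states the theorem for semiflows, and Section~\ref{sec:MCD} contains the decomposition. The theorem is proved in Section~\ref{sec:proof}, where we also note that the same coupling gives the Wasserstein distance of order $p$. Section~\ref{sec:flow} deals with nonuniformly hyperbolic flows.

\subsubsection*{Notation:}
The letter $C$ and the symbol $O$ stand for constants that may depend on the system, the observable and $p$, but not on $n$ or on points of the phase space. We write $\|\cdot\|_q$ for the $L^q$ norm and $|\cdot|_\infty$ for the supremum norm. The space of bounded $\eta$-H\"older functions on $M$ is denoted $C^\eta(M)$. Birkhoff sums for the induced map are written $S_kG=\sum_{i=0}^{k-1}G\circ F^i$. As usual, invariant null sets are discarded.

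\section{Statement of the main result}
\label{sec:main}

The hypotheses in this section are those of~\cite[Section~2]{MW25}.

\subsection{Nonuniformly expanding maps}
\label{sec:NUE}

Consider a nonsingular ergodic map $T$ of a bounded metric space $(X,d)$ with Borel probability measure $\rho$. Fix a set $Y\subset X$ and a finite or countable partition $\{Y_j\}$ of $Y$ into sets of positive measure. Let $r:Y\to\Z^+$ take a constant value $r(j)$ on each $Y_j$, and suppose that $F=T^r$ maps $Y$ to itself. We call $T$ \emph{nonuniformly expanding of order $p$} if $r\in L^p$ and there exist $\lambda>1$, $\eta\in(0,1]$ and $C\ge1$ such that, for all $j$ and all $y,y'\in Y_j$,
\begin{enumerate}
\item $F:Y_j\to Y$ is a measure-theoretic bijection;
\item $d(Fy,Fy')\ge\lambda d(y,y')$;
\item $d(T^\ell y,T^\ell y')\le Cd(Fy,Fy')$ for $0\le\ell<r(j)$;
\item $g=\rmd\rho/\rmd(\rho\circ F)$ satisfies $|\log g(y)-\log g(y')|\le Cd(Fy,Fy')^\eta$.
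\end{enumerate}
A map $F$ with properties (1), (2) and (4) is called \emph{Gibbs-Markov}. It has a unique absolutely continuous invariant probability measure $\mu$, whose density is bounded above and below.

\subsection{Nonuniformly expanding semiflows}
\label{sec:semi}

Let $\Psi_t$ be a semiflow on a bounded metric space $(M,d)$ such that
\begin{equation}\label{eq:lip}
d(\Psi_tx,\Psi_{t'}x')\le C\big(d(x,x')+|t-t'|\big)
\quad\text{for } x,x'\in M,\ t,t'\in[0,1].
\end{equation}
Let $X\subset M$ be a Borel set whose first return time $h$ satisfies $h\in C^\eta(X)$ and $h\ge1$, and put $Tx=\Psi_{h(x)}x$. The semiflow is \emph{nonuniformly expanding of order $p$} if $T$ is.

The induced roof function is $\varphi=\sum_{\ell=0}^{r-1}h\circ T^\ell$. Thus $Fy=\Psi_{\varphi(y)}y$ and $1\le\varphi\le|h|_\infty r$. Set $\bphi=\int_Y\varphi\,\rmd\mu$. For bounded measurable $w:M\to\R$, define the induced observable $Iw:Y\to\R$ and the $\Psi_t$-invariant probability measure $\mu_M$ by
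\begin{equation}\label{eq:muM}
Iw(y)=\int_0^{\varphi(y)}w(\Psi_uy)\,\rmd u,
\qquad
\int_Mw\,\rmd\mu_M=\frac1\bphi\int_YIw\,\rmd\mu.
\end{equation}
Note that $I1=\varphi$.

\subsection{Statement of the main result}

Fix $v\in C^\eta(M)$ with $\int_Mv\,\rmd\mu_M=0$, and set
\[
v_t=\int_0^tv\circ\Psi_u\,\rmd u,
\qquad
W_n(t)=n^{-1/2}v_{nt},\quad t\in[0,1].
\]
We regard $W_n$ as a random element of $C[0,1]$ defined on $(M,\mu_M)$. The Wasserstein distance $\cW_q(W_n,W)$ is the infimum of $\big\|\sup_{t\in[0,1]}|W_n(t)-W(t)|\big\|_q$ over all couplings of $W_n$ and $W$.

\begin{thm}[Melbourne and Wang]\label{thm:semi}
Suppose that $\Psi_t$ is a nonuniformly expanding semiflow of order $p>2$. There exist $\sigma^2\ge0$ and $C>0$ such that, if $W$ is a centred Brownian motion with variance $\sigma^2$, then for all $n\ge2$,
\begin{equation}\label{eq:rate}
\cW_{\frac p2}(W_n,W)\le
\begin{cases}
Cn^{-\frac12+\frac1p}(\log n)^{\frac12}, & 2<p<4,\\
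Cn^{-\frac14}(\log n)^{\frac12}, & p\ge4.
\end{cases}
\end{equation}
\end{thm}

Wasserstein convergence implies weak convergence, so $W$ is necessarily the Brownian motion in the WIP. The proof is given in Section~\ref{sec:proof}. From now on,
\[
q=\tfrac p2>1,\qquad \alpha=\max\{\tfrac12,\tfrac1q\}.
\]
In this notation the right-hand side of~\eqref{eq:rate} is $Cn^{-1/2}(n^\alpha\log n)^{1/2}$.

\section{Martingale-coboundary decompositions for the induced map}
\label{sec:MCD}

\subsection{Gibbs-Markov maps}
\label{sec:GM}

Let $F:Y\to Y$ be a Gibbs-Markov map with inverse branches $\psi_j:Y\to Y_j$, and let $r\in L^p$ take the value $r(j)\ge1$ on $Y_j$. The separation time $s(y,y')$ is the first $k\ge0$ for which $F^ky$ and $F^ky'$ lie in different partition elements. Fix $\theta\in[\lambda^{-\eta},1)$, so that $d(y,y')^\eta\le C\theta^{s(y,y')}$ by~(2). For $G:Y\to\R$, put
\[
\|G\|_{(\theta)}=|G|_\infty+\sup_{y\ne y'}\theta^{-s(y,y')}|G(y)-G(y')|.
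\]
This norm is submultiplicative, and $\|G\circ\psi_j\|_{(\theta)}\le\|G\|_{(\theta)}$.

Let $P$ be the transfer operator, so that $\int PG\cdot H\,\rmd\mu=\int G\cdot H\circ F\,\rmd\mu$ for $G\in L^1$ and $H\in L^\infty$. We use two standard facts; see~\cite{AD01} or~\cite[(2.1) and Corollary~2.3(a)]{MN05}. First,
\begin{equation}\label{eq:P}
PG=\sum_jg_j\cdot G\circ\psi_j,\qquad\text{where } \|g_j\|_{(\theta)}\le C\mu(Y_j).
\end{equation}
Second, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\|P^kG\|_{(\theta)}\le C\kappa^k\|G\|_{(\theta)}\qquad\text{whenever }\textstyle\int G\,\rmd\mu=0.
\end{equation}

If $Pm=0$, then $\E(m\circ F^i\,|\,F^{i+1})=0$ for all $i\ge0$. Hence $m\circ F^{n-j}$, $1\le j\le n$, is a sequence of martingale differences. For any martingale differences $\xi_1,\dots,\xi_n\in L^q$, the inequalities of Doob and Burkholder~\cite[Theorems~2.2 and~2.10]{HH80} give
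\begin{equation}\label{eq:Burk}
\Big\|\max_{k\le n}\Big|\sum_{j=1}^k\xi_j\Big|\Big\|_q
\le C\Big\|\Big(\sum_{j=1}^n\xi_j^2\Big)^{1/2}\Big\|_q
\le Cn^\alpha\max_{j\le n}\|\xi_j\|_q.
\end{equation}

\subsection{Decomposition of induced observables}

For $i=1,2$, define
\[
\cH_i=\big\{G:Y\to\R\;:\;\sup\nolimits_j r(j)^{-i}\|G\circ\psi_j\|_{(\theta)}<\infty\big\}.
\]
Then $\cH_i\subset L^{p/i}\subset L^q$, and $G\in\cH_1$ implies $G^2\in\cH_2$.

\begin{prop}\label{prop:MCD}
Let $G\in\cH_i$, where $i\in\{1,2\}$.
\begin{itemize}
\item[(a)] We can write $G=\int G\,\rmd\mu+m+\chi-\chi\circ F$, where $\chi$ is bounded, $m\in\cH_i$ and $Pm=0$.
\item[(b)] $\big\|\max_{k\le n}|S_kG-k\int G\,\rmd\mu|\,\big\|_q\le Cn^\alpha$ for all $n\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\int G\,\rmd\mu=0$. By~\eqref{eq:P}, $\|PG\|_{(\theta)}\le C\int r^i\,\rmd\mu<\infty$. By~\eqref{eq:gap}, $\chi=-\sum_{k\ge1}P^kG$ satisfies $\|\chi\|_{(\theta)}<\infty$. Put $m=G-\chi+\chi\circ F$. Then $m\in\cH_i$ and $Pm=PG-P\chi+\chi=0$, which proves~(a).

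For (b), note that $S_kG=S_km+O(1)$ and $S_km=S_nm-\sum_{j=1}^{n-k}m\circ F^{n-j}$, and apply~\eqref{eq:Burk}.
\end{proof}

Given $w\in C^\eta(M)$, define $f(x)=\int_0^{h(x)}w(\Psi_ux)\,\rmd u$ on $X$. Since $h$ is bounded and H\"older, and the maps $\Psi_u$, $0\le u\le|h|_\infty$, are uniformly Lipschitz by~\eqref{eq:lip}, we have
\begin{equation}\label{eq:f}
f\in C^\eta(X),\qquad Iw=\sum_{\ell=0}^{r-1}f\circ T^\ell.
\end{equation}

\begin{prop}\label{prop:Iw}
For a nonuniformly expanding semiflow, $Iw\in\cH_1$ for all $w\in C^\eta(M)$.
\end{prop}

\begin{proof}
By (3), $|f(T^\ell\psi_jy)-f(T^\ell\psi_jy')|\le Cd(y,y')^\eta\le C\theta^{s(y,y')}$ for $0\le\ell<r(j)$. Now sum over $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:semi}}
\label{sec:proof}

So that the argument also covers flows, we require only a factor of $F$ to be Gibbs-Markov. Thus let $\Psi_t$, $T$, $F=T^r$, $\varphi$ and $\mu_M$ be as in Subsection~\ref{sec:semi}, where $\mu$ is an $F$-invariant probability measure on $Y$ and $r\in L^p(\mu)$, $p>2$. In place of (1)--(4), suppose that we have a Gibbs-Markov map $\bF:\bY\to\bY$, with absolutely continuous invariant probability measure $\bmu$, and a map $\pi:Y\to\bY$ such that
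\[
\pi\circ F=\bF\circ\pi,\qquad \pi_*\mu=\bmu,\qquad \pi^{-1}\bY_j=Y_j.
\]
In this section $P$ and $\cH_i$ refer to $\bF$, and a function $G$ on $\bY$ is identified with $G\circ\pi$.

\begin{lem}\label{lem:main}
Suppose that for every $w\in C^\eta(M)$,
\begin{equation}\label{eq:hyp}
Iw=G+\chi-\chi\circ F\quad\text{for some $G\in\cH_1$ and some bounded $\chi:Y\to\R$.}
\end{equation}
Then the conclusion of Theorem~\ref{thm:semi} holds.
\end{lem}

Theorem~\ref{thm:semi} is the case $\pi=\mathrm{Id}$, $\chi=0$, by Proposition~\ref{prop:Iw}. It remains to prove the lemma.

Apply~\eqref{eq:hyp} and then Proposition~\ref{prop:MCD}(a) to $w=v$ and to $w=1$. Since $\int Iv\,\rmd\mu=0$, we obtain
\begin{equation}\label{eq:dec}
Iv=m+\chi-\chi\circ F,\qquad \varphi=\bphi+m'+\chi'-\chi'\circ F,
\end{equation}
where $m,m'\in\cH_1\cap\ker P$ and $\chi,\chi'$ are bounded. Set
\[
a=\int m^2\,\rmd\bmu,\qquad \sigma^2=a/\bphi.
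\]

The first proposition moves the initial condition from $M$ to $Y$.

\begin{prop}\label{prop:start}
On some probability space there are random points $x\in M$ and $z\in Y$ such that $x$ has law $\mu_M$, $\pi z$ has law $\bmu$, and
\[
U=\sup_{t\ge0}|v_t(x)-v_t(z)|\in L^{p-1}.
\]
The law of $z$ is absolutely continuous with respect to $\mu$.
\end{prop}

\begin{proof}
After adding a constant to $\chi'$, we have $0\le\chi'\le N$ for some integer $N\ge1$. Define
\[
\Omega=\{(y,u)\in Y\times\R:\ \chi'(y)\le u\le S_N\varphi(y)+\chi'(F^Ny)\}.
\]
Since $S_N\varphi\ge N$, the fibre over $y$ is a nonempty subinterval of $[0,2S_N\varphi(y)]$. By~\eqref{eq:dec}, its length is $N\bphi+S_Nm'(y)$. Hence $\P=(\mu\times\mathrm{Leb})/(N\bphi)$ is a probability measure on $\Omega$. Put
\[
x=\Psi_uy,\qquad z=F^Ny=\Psi_{S_N\varphi(y)}y.
\]
The law of $z$ is absolutely continuous because $F$ preserves $\mu$.

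Let $w:M\to\R$ be bounded and measurable, and put $A(y)=\int_0^{\chi'(y)}w(\Psi_uy)\,\rmd u$. The integral of $w(\Psi_uy)$ along the fibre over $y$ is $S_N(Iw)(y)+A(F^Ny)-A(y)$. By invariance of $\mu$, we get $\E\,w(x)=\bphi^{-1}\int Iw\,\rmd\mu$. So $x$ has law $\mu_M$, by~\eqref{eq:muM}.

Next, $P^N(S_Nm')=\sum_{i=0}^{N-1}P^{N-i}m'=0$. Therefore, for bounded measurable $H:\bY\to\R$,
\[
\E\,H(\pi z)=\int_\bY\Big(1+\frac{S_Nm'}{N\bphi}\Big)H\circ\bF^N\,\rmd\bmu=\int_\bY H\,\rmd\bmu,
\]
and $\pi z$ has law $\bmu$.

Finally, $x$ and $z$ lie on the orbit of $y$ at times differing by at most $S_N\varphi(y)$. Thus $U\le2|v|_\infty S_N\varphi(y)$, and $\E\,U^{p-1}\le C\int(S_N\varphi)^p\,\rmd\mu<\infty$.
\end{proof}

The second proposition bounds Brownian increments over a random time. Let $B(t)$, $t\in\R$, be a two-sided standard Brownian motion. For $n\ge2$ and $\delta\ge0$, put
\[
\omega(\delta)=\max_{0\le j\le n}\ \sup_{|u|\le\delta}|B(aj+u)-B(aj)|.
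\]

\begin{prop}\label{prop:BM}
Let $\Delta\in L^q$ be a positive random variable, which may depend on $B$ in any way. Then $\|\omega(\Delta)\|_q\le C(\|\Delta\|_q\log n)^{1/2}$, where $C$ depends only on $q$.
\end{prop}

\begin{proof}
For $b>0$, let
\[
Z=\max_{0\le j\le n}\ \sup_{u\in\R}\big\{|B(aj+u)-B(aj)|-b|u|\big\},
\]
so that $\omega(\delta)\le b\delta+Z$ for all $\delta\ge0$. Doob's inequality for the martingale $e^{2bB(u)-2b^2u}$ gives $\P(\sup_{u\ge0}\{B(u)-bu\}>t)\le e^{-2bt}$. Allowing for both signs, both time directions and all $j$, we obtain
\begin{equation}\label{eq:Z}
\P(Z>t)\le4(n+1)e^{-2bt},\qquad t\ge0.
\end{equation}
Thus $2bZ-\log(4n+4)$ has tail at most $e^{-t}$, and $\|Z\|_q\le Cb^{-1}\log n$. Hence $\|\omega(\Delta)\|_q\le b\|\Delta\|_q+Cb^{-1}\log n$. Take $b=(\log n/\|\Delta\|_q)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $n\ge2$, and let $x$, $z$, $U$ be as in Proposition~\ref{prop:start}. Since $\pi z$ has law $\bmu$, the results of Section~\ref{sec:MCD} apply to functions of $\pi z$.

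\vspace{1ex}
\noindent\textbf{(1) Return times.}
Define
\[
R=\max_{0\le k<n}r(F^kz),\qquad
\Delta_1=\bphi+\max_{0\le k\le n}|S_k\varphi(z)-k\bphi|.
\]
We have $\E R^p\le n\int r^p\,\rmd\mu$. By~\eqref{eq:dec}, $S_k\varphi-k\bphi=S_km'+O(1)$, and Proposition~\ref{prop:MCD}(b) applies to $m'$. Hence
\begin{equation}\label{eq:D1}
\|R\|_p\le Cn^{1/p},\qquad \|\Delta_1\|_q\le Cn^\alpha.
\end{equation}
Since $\varphi\ge1$, each $t\in[0,n]$ lies in $[S_k\varphi(z),S_{k+1}\varphi(z)]$ for some $0\le k<n$. For this $k$ we have $v_t(z)=S_k(Iv)(z)+O(R)$. So by~\eqref{eq:dec},
\begin{equation}\label{eq:k}
|v_t(x)-S_km(z)|\le U+CR,\qquad |t-k\bphi|\le\Delta_1.
\end{equation}

\vspace{1ex}
\noindent\textbf{(2) Skorokhod times.}
The variables $\xi_j=m(F^{n-j}z)$, $1\le j\le n$, are martingale differences in $L^{2q}$. By the Skorokhod embedding theorem~\cite[Theorem~A.1]{HH80}, there are a standard Brownian motion $B$, random times $0=\tau_0\le\dots\le\tau_n$, and a filtration $(\cF_j)$ to which $(\xi_j,\tau_j)$ is adapted, such that
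\begin{itemize}
\item $B(\tau_j)=\xi_1+\dots+\xi_j$;
\item $\E(\tau_j-\tau_{j-1}\,|\,\cF_{j-1})=\E(\xi_j^2\,|\,\cF_{j-1})$;
\item $\|\tau_j-\tau_{j-1}\|_q\le C\|\xi_j\|_{2q}^2$.
\end{itemize}
As usual, we realise these on an extension of our probability space~\cite[Theorem~6.10]{Ka02}. We continue $B$ to negative times by an independent Brownian motion.

Write
\[
\tau_k-ak=\sum_{j=1}^k(\tau_j-\tau_{j-1}-\xi_j^2)+\sum_{j=1}^k(\xi_j^2-a).
\]
The first sum is a martingale with increments bounded in $L^q$, so~\eqref{eq:Burk} applies to it. The second equals $(S_n-S_{n-k})(m^2-a)(z)$, and Proposition~\ref{prop:MCD}(b) applies to $m^2\in\cH_2$. Therefore
\begin{equation}\label{eq:D2}
\Delta_2=\max_{0\le k\le n}|\tau_k-ak|\quad\text{satisfies}\quad\|\Delta_2\|_q\le Cn^\alpha.
\end{equation}

\vspace{1ex}
\noindent\textbf{(3) Conclusion.}
The process $\tW(t)=B(an)-B(an-\sigma^2t)$, $t\ge0$, is a Brownian motion with variance $\sigma^2$. Let $t$ and $k$ be as in~\eqref{eq:k}. Since $S_km(z)=B(\tau_n)-B(\tau_{n-k})$,
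\begin{align*}
S_km(z)-\tW(t)={}&\big[B(\tau_n)-B(an)\big]-\big[B(\tau_{n-k})-B(a(n-k))\big]\\
&+\big[B(an-\sigma^2t)-B(a(n-k))\big].
\end{align*}
In the first two brackets the times differ by at most $\Delta_2$. In the third they differ by $\sigma^2|t-k\bphi|\le\sigma^2\Delta_1$. Putting $\Delta=1+\sigma^2\Delta_1+\Delta_2$ and using~\eqref{eq:k}, we find that
\begin{equation}\label{eq:E}
D:=\sup_{0\le t\le n}|v_t(x)-\tW(t)|\le U+CR+3\omega(\Delta).
\end{equation}
Now $\|U\|_q<\infty$ because $q\le p-1$. By~\eqref{eq:D1} and~\eqref{eq:D2}, $\|R\|_q\le Cn^{\alpha/2}$ and $\|\Delta\|_q\le Cn^\alpha$. So Proposition~\ref{prop:BM} gives $\|D\|_q\le C(n^\alpha\log n)^{1/2}$.

The processes $n^{-1/2}v_{nt}(x)$ and $n^{-1/2}\tW(nt)$, $t\in[0,1]$, have the laws of $W_n$ and $W$. Hence $\cW_q(W_n,W)\le n^{-1/2}\|D\|_q$, which proves~\eqref{eq:rate}.
\end{proof}

\begin{rem}\label{rem:p}
The same coupling gives~\eqref{eq:rate} with $\cW_p$ in place of $\cW_{p/2}$. To see this, let $c=|v|_\infty+1$. Then $(D-cn)^+\le n^{-1}\sup_{t\le n}\tW(t)^2$, which is bounded in $L^p$. So it suffices to estimate the three terms in~\eqref{eq:E} after truncating them at level $n$.

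First, $\E(U\wedge n)^p\le n\,\E U^{p-1}\le Cn$ and $\E R^p\le Cn$. Next, for each integer $1\le\ell\le n^2$, apply~\eqref{eq:Z} with $b=(\ell^{-1}\log n)^{1/2}$ and $t=(p+3)(\ell\log n)^{1/2}$. Outside an event of probability $O(n^{-p})$, this gives $\omega(\ell)\le C(\ell\log n)^{1/2}$ for all these $\ell$. Consequently $\omega(\Delta)\wedge n\le C(\Delta\log n)^{1/2}$ outside that event, the bound being trivial when $\Delta>n^2$. Hence
\[
\|\omega(\Delta)\wedge n\|_p\le C+C(\|\Delta\|_q\log n)^{1/2}\le C(n^\alpha\log n)^{1/2}.
\]
\end{rem}

\section{Nonuniformly hyperbolic flows}
\label{sec:flow}

For hyperbolic flows we only have to check~\eqref{eq:hyp}. No quotient of the flow is needed.

\subsection{The setup}

Let $\Psi_t$ be a flow satisfying~\eqref{eq:lip}, with $X$, $h$ and $T$ as in Subsection~\ref{sec:semi}. Let $Y\subset X$ have a finite or countable measurable partition $\{Y_j\}$, and let $r:Y\to\Z^+$ equal $r(j)$ on $Y_j$. Suppose that $F=T^r:Y\to Y$ preserves an ergodic Borel probability measure $\mu$. Define $s$, $\varphi$, $I$ and $\mu_M$ as before. Let $\beta_i(y)$ be the largest $k$ with $S_kr(y)\le i$. We make three assumptions.

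\begin{itemize}
\item There is a measurable partition of $Y$ into \emph{stable leaves}. It refines $\{Y_j\}$, and $F$ maps each leaf into a leaf.

\item A measurable set $\bY\subset Y$ meets each leaf exactly once. Let $\pi:Y\to\bY$ be the projection along leaves. The quotient map $\bF=\pi\circ F:\bY\to\bY$ is Gibbs-Markov (for some bounded metric on $\bY$), with partition $\bY_j=\pi Y_j$ and absolutely continuous invariant measure $\bmu=\pi_*\mu$.

\item There exist $C>0$ and $\gamma\in(0,1)$ such that for all $i\ge0$,
\begin{align}
d(T^iy,T^i\pi y)&\le C\gamma^i &&\text{for } y\in Y,\label{eq:s}\\
d(T^iy,T^iy')&\le C\gamma^{s(y,y')-\beta_i(y)} &&\text{for } y,y'\in\bY.\label{eq:u}
\end{align}
\end{itemize}
The flow is \emph{nonuniformly hyperbolic of order $p$} if moreover $r\in L^p(\mu)$.

These conditions hold in the setting of~\cite[Section~5.1]{MW25}, once the space of leaves is identified with the transversal called $\widetilde Y$ there. In particular,~\eqref{eq:s} is the case $y'=\pi y$ of~\cite[(5.1)]{MW25}. For examples, see~\cite[Section~5.2]{MW25}.

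\subsection{Main result for flows}

\begin{thm}[Melbourne and Wang]\label{thm:flow}
Suppose that $\Psi_t$ is a nonuniformly hyperbolic flow of order $p>2$, and that $v\in C^\eta(M)$ has mean zero with respect to $\mu_M$. Then the conclusion of Theorem~\ref{thm:semi} holds.
\end{thm}

Remark~\ref{rem:p} applies here as well.

\subsection{Proof of Theorem~\ref{thm:flow}}

By Lemma~\ref{lem:main}, it is enough to verify~\eqref{eq:hyp}. In Subsection~\ref{sec:GM}, applied to $\bF$, choose $\theta\ge\gamma^{\eta/2}$. Let $w\in C^\eta(M)$ and let $f$ be as in~\eqref{eq:f}. Define $\chi$ on $Y$, and $A_i$ and $G$ on $\bY$, by
\begin{gather*}
\chi=\sum_{i\ge0}\big(f\circ T^i-f\circ T^i\circ\pi\big),\\
A_i=f\circ T^i\circ F-f\circ T^i\circ\bF,\qquad
G=Iw+\sum_{i\ge0}A_i.
\end{gather*}
By~\eqref{eq:s}, $\chi$ is bounded and $|A_i|\le C\gamma^{\eta i}$. Separating the first $r(y)=r(\pi y)$ terms of $\chi(y)$ gives
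\[
\chi(y)=Iw(y)-Iw(\pi y)+\sum_{i\ge0}\big(f(T^iFy)-f(T^iF\pi y)\big).
\]
Subtracting $\chi(Fy)$ and using $\pi Fy=\bF\pi y$, we get $\chi-\chi\circ F=Iw-G\circ\pi$.

It remains to show that $G\in\cH_1$. Clearly $|G|\le Cr$. Let $y,y'\in\bY_j$ and put $k=s(\bF y,\bF y')=s(y,y')-1$. Since $\beta_\ell(y)=0$ for $\ell<r(j)$, it follows from~\eqref{eq:f} and~\eqref{eq:u} that
\[
|Iw(y)-Iw(y')|\le Cr(j)\gamma^{\eta k}.
\]
Also $\beta_{r(j)+i}(y)\le i+1$ and $\beta_i(\bF y)\le i$. Applying~\eqref{eq:u} to $y,y'$ at time $r(j)+i$, and to $\bF y,\bF y'$ at time $i$, we obtain $|A_i(y)-A_i(y')|\le C\gamma^{\eta(k-i)}$. We use this bound for $i\le k/2$, and $|A_i|\le C\gamma^{\eta i}$ for $i>k/2$. Summing over $i$,
\[
|G(y)-G(y')|\le Cr(j)\gamma^{\eta k/2}\le Cr(j)\theta^{s(\bF y,\bF y')}.
\]
Thus $\|G\circ\psi_j\|_{(\theta)}\le Cr(j)$, as required. \qed

\end{document}
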